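\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newcommand{\per}{\operatorname{per}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Triangular sign matrices, permutation statistics, and the range of the permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ingram and Razborov asked whether every permanent of an $n\times n$ matrix with entries $\pm1$ is also the permanent of such a matrix with no $-1$ below the diagonal. In this paper, we show that the answer is negative for all large $n$, and we determine the largest value that is missed. It equals
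$$\sum_{k=0}^n(-2)^k(n-k)!\,[t^k](1+t)^{n-4}(1+8t+20t^2+16t^3+2t^4),$$
which is asymptotic to $e^{-2}n!$. We also show that at least $\exp(cn^{1/4})$ values are missed, for some constant $c>0$.

The proofs combine sign changes of rows and columns, variants of the excedance number, and a congruence modulo $3$. They yield a family of sign matrices that are determined by their permanents, up to permuting and negating rows and columns.
\end{abstract}

\maketitle

\section{Introduction}

The permanent of a matrix $A=[a_{i,j}]_{1\le i,j\le n}$ is
$$\per(A)=\sum_{\pi\in\Sym_n}\prod_{i=1}^na_{i,\pi(i)},$$
where $\Sym_n$ denotes the group of permutations of $[n]:=\{1,\ldots,n\}$. We call $A$ a \emph{sign matrix} if all its entries are $\pm1$, and we let $\cR_n$ be the set of permanents of $n\times n$ sign matrices.

The set $\cR_n$ has been studied since the work of Wang \cite{Wang}. Kr\"auter and Seifter \cite{KS} determined powers of $2$ that divide all its elements (see also Wanless \cite{Wan}), and Budrevich and Guterman \cite{BG} found the largest permanent of a sign matrix of given rank. As for its size, Kr\"auter \cite{Kr} showed that $|\cR_n|\ge n+1$. Ingram and Razborov \cite{IR} obtained a superpolynomial lower bound, and Hunter, Kwan and Sauermann \cite{HKS} obtained an exponential one.

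Ingram and Razborov also looked for a simpler family of matrices that produces all of $\cR_n$. Following them, we call a sign matrix \emph{triangular} if $a_{i,j}=1$ whenever $i>j$. Let $\cT_n\subseteq\cR_n$ be the set of permanents of $n\times n$ triangular sign matrices. They posed the following as \cite[Problem 4]{IR}.

\begin{problem}[Ingram and Razborov]\label{prob}
Determine whether $\cT_n=\cR_n$.
\end{problem}

We are not aware of any earlier progress on this problem. Our aim is to solve it, and to locate the exact place where the two sets begin to differ.

We first introduce the matrices that we need. Write $J$ for the all-ones matrix and $I_k$ for the identity matrix of order $k$. For $k\ge2$, let $Z_k$ be the $k\times k$ matrix whose $(i,j)$-entry is $1$ if $j\equiv i$ or $i+1\pmod k$, and $0$ otherwise. Given a partition $\lambda=(\lambda_1,\ldots,\lambda_s)$ of $m\le n$ with all parts at least $2$, set
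$$B_\lambda:=Z_{\lambda_1}\oplus\cdots\oplus Z_{\lambda_s}\oplus I_{n-m}\quad\text{and}\quad A_\lambda:=J-2B_\lambda.$$
For example, when $n=6$ we have
$$A_{(4)}=\begin{bmatrix}
-1&-1&1&1&1&1\\
1&-1&-1&1&1&1\\
1&1&-1&-1&1&1\\
-1&1&1&-1&1&1\\
1&1&1&1&-1&1\\
1&1&1&1&1&-1
\end{bmatrix}.$$
Put $D_n:=\per(A_{(4)})$. By \eqref{rook} below, this is the number displayed in the abstract.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, we have $D_n\in\cR_n\setminus\cT_n$, while every $v\in\cR_n$ with $|v|>D_n$ belongs to $\cT_n$. Moreover,
\begin{equation}\label{Dn}
D_n=\frac{n!}{e^2}\left(1-\frac8n+O(n^{-3/2})\right).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:many}
There is a constant $c>0$ such that $|\cR_n\setminus\cT_n|\ge\exp(cn^{1/4})$ for all sufficiently large $n$.
\end{theorem}

Two sign matrices are called \emph{equivalent} if one is obtained from the other by permuting and negating rows and columns. Equivalent matrices have the same permanent up to sign. The missed values come from the following partial converse.

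\begin{theorem}\label{thm:rigid}
There is a constant $c_0>0$ such that the following holds for all sufficiently large $n$. Let $2\le m\le c_0\sqrt n$, and let $\lambda$ be a partition of $m$ with all parts at least $2$ such that $3\nmid\per(A_\lambda)$. Then every $n\times n$ sign matrix $A$ with $|\per(A)|=\per(A_\lambda)$ is equivalent to $A_\lambda$.
\end{theorem}

Fu, Lin and Sun \cite{FLS} evaluated permanents of certain sign patterns by negating rows and columns, reading the result as the sign-balance of a variant of the excedance number, and cancelling terms by involutions. For instance, they used that the triangular matrix with $-1$ in every position on or above the diagonal has permanent $\pm E_n$ for odd $n$, where $E_n$ is the Euler number. Like them, we negate rows and columns, but we do so in an \emph{unknown} matrix, in order to recover it from its permanent. The size of the permanent bounds the number of $-1$'s from above. Its residue modulo $3$ forces the $-1$'s to be spread over almost all rows and columns. Together, these two conditions leave very few candidates.

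In Section~\ref{sec:tri}, we study which matrices with few $-1$'s are equivalent to triangular ones. Section~\ref{sec:large} deals with sign matrices whose permanent is comparable to $n!$. The three theorems are proved in Section~\ref{sec:proofs}, and some open questions are collected in the last section. Implied constants are absolute unless stated otherwise.

\section{Triangular matrices and a variant of excedance}\label{sec:tri}

\subsection{Boards and rook numbers}
A \emph{board} is a square $(0,1)$-matrix $B$, and its \emph{cells} are the positions of its $1$'s. A \emph{line} is a row or a column. We also regard $B$ as a bipartite graph whose vertices are the lines and whose edges are the cells. Thus $Z_k$ is a cycle on $2k$ vertices. We write $B\cong B'$ if $B'$ is obtained from $B$ by permuting rows and columns.

For an $n\times n$ board $B$ and $\pi\in\Sym_n$, define
$$\exc_B(\pi):=|\{i\in[n]:(i,\pi(i))\text{ is a cell of }B\}|.$$
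The matrix $J-2B$ is triangular precisely when $\exc_B$ counts only weak excedances. Let $r_k(B)$ be the number of sets of $k$ cells with no two in a line, and let $R_B(t):=\sum_kr_k(B)t^k$ be the rook polynomial. Expanding $(1-2)^{\exc_B(\pi)}$ gives the classical formula (cf. \cite{Rio,KS})
\begin{equation}\label{rook}
\per(J-2B)=\sum_{\pi\in\Sym_n}(-1)^{\exc_B(\pi)}=\sum_{k=0}^n(-2)^kr_k(B)(n-k)!.
\end{equation}
We denote by $N(B)$ the number of cells, and by $P(B)$ the number of unordered pairs of cells that share a line. Then $r_1=N$ and $r_2=\binom N2-P$. For a partition $\lambda$ of $m$, note that
$$N(B_\lambda)=n+m\quad\text{and}\quad P(B_\lambda)=2m.$$

\subsection{Boards with few cells}
Sign changes can remove a few $-1$'s from below the diagonal, near the two corners.

\begin{example}\label{ex}
Let $n\ge4$ and $B=Z_2\oplus I_{n-4}\oplus Z_2$. The only cells below the diagonal are $(2,1)$ and $(n,n-1)$. Negating the second row and the $(n-1)$-th column of $J-2B$ gives a triangular matrix.
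\end{example}

The next lemma shows that $B_{(4)}$ is the first board for which no such repair can be made.

\begin{lemma}\label{lem:few}
Let $n\ge8$, and let $B$ be an $n\times n$ board with $N(B)\le n+4$. If $J-2B$ is not equivalent to a triangular matrix, then $B\cong B_{(4)}$.
\end{lemma}

\begin{proof}
Call a list of distinct rows \emph{admissible} if, for each $i$, the cells of its first $i$ rows lie in at most $i$ columns. We say that these columns are \emph{covered} by those rows.

Suppose that there is an admissible list of length $n-3$. Put its rows in positions $n,n-1,\ldots,4$. Arrange the columns from right to left in the order in which they become covered, with the uncovered ones coming last. Then rows $4,\ldots,n$ have no cells below the diagonal. We may permute the first three columns so that the entries in positions $(3,1)$ and $(3,2)$ agree. After negating rows $2$ and $3$ if necessary, the sign matrix is triangular, contrary to the hypothesis.

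Hence every maximal admissible list has some length $k\le n-4$. Suppose that it covers $k-s$ columns, where $s\ge0$. By maximality, each of the other $n-k$ rows has at least $s+2$ cells in uncovered columns. Therefore
$$n+4\ge N(B)\ge(k-s)+(n-k)(s+2)\ge n+4+3s.$$
Equality holds throughout. So $N(B)=n+4$, and every maximal admissible list has the following property.
\begin{itemize}
\item[($*$)] It has $n-4$ rows and covers $n-4$ columns. Each covered column contains exactly one cell of $B$. Each of the other four rows has exactly two cells, both in uncovered columns.
\end{itemize}

Since $N(B)>n$, some column contains at least two cells. By ($*$), this column has a cell in a row $\rho$ with exactly two cells. If $B$ had an empty row, then that row followed by $\rho$ would form an admissible list. A maximal extension of this list would violate ($*$). So $B$ has no empty row, and ($*$) gives $B\cong X\oplus I_{n-4}$, where $X$ is a $4\times4$ board with all row sums $2$.

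The transpose of a triangular matrix becomes triangular when the orders of its rows and columns are reversed. So the same argument applies to the transpose of $B$, and every column has at most two cells. Thus all line sums of $X$ equal $2$, and $X\cong Z_4$ or $X\cong Z_2\oplus Z_2$. Example~\ref{ex} excludes the second case.
\end{proof}

\begin{lemma}\label{lem:obst}
Let $n\ge8$. If $A_\lambda$ is equivalent to a triangular matrix, then $\lambda$ has at most two parts, and each part is at most $3$.
\end{lemma}

\begin{proof}
There are a board $B\cong B_\lambda$ and signs $\alpha_i,\beta_j$ such that, for $i>j$, the position $(i,j)$ is a cell of $B$ if and only if $\alpha_i\beta_j=-1$. We may assume that $\alpha_n=1$. Every line of $B$ has at most two cells.

Looking at row $n$, we see that $\beta_j=-1$ for at most two indices $j<n$. If $\alpha_i=-1$, then row $i$ has at least $i-3$ cells, and so $i\le5$. Next, if $\beta_j=-1$, then column $j$ has at least $n-\max(j,5)$ cells, and so $j\ge n-2$. Consequently, a row $i$ with $\alpha_i=-1$ has at least $i-1$ cells, which gives $i\le3$.

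It follows that $B$ is block upper triangular, with diagonal blocks of orders $3,1,\ldots,1,3$. Every perfect matching of $B$ lies inside these blocks. Every cell of $B_\lambda$ belongs to a perfect matching, so $B$ is in fact block diagonal. Each cycle therefore lies in one of the two blocks of order $3$, and such a block contains at most one cycle.
\end{proof}

\section{Sign matrices with large permanents}\label{sec:large}

\subsection{A cancellation argument}
Call an $n\times n$ board \emph{sparse} if it has at most $22n$ cells, and at most $n/2$ cells in each line.

\begin{lemma}\label{lem:stab}
Let $n$ be sufficiently large. If $A$ is an $n\times n$ sign matrix with $|\per(A)|\ge n!/10$, then $A$ is equivalent to $J-2B$ for some sparse board $B$.
\end{lemma}

\begin{proof}
Call a $2\times2$ submatrix of $A$ \emph{odd} if the product of its entries is $-1$. An odd submatrix has permanent $0$. Let $\delta$ be the proportion of odd ones among all $2\times2$ submatrices, and put $h=\lfloor n/2\rfloor$.

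Fix an ordering $i_1,\ldots,i_n$ of the rows. For $\pi\in\Sym_n$ and $a\in[h]$, the $a$-th \emph{block} of $\pi$ is the submatrix with rows $i_{2a-1},i_{2a}$ and columns $\pi(i_{2a-1}),\pi(i_{2a})$. Exchanging these two values of $\pi$ is an involution on $\Sym_n$. These $h$ involutions commute and preserve the blocks. Up to sign, the terms of $\per(A)$ in one orbit add up to the product of the permanents of the blocks. So every orbit with an odd block contributes $0$.

Now choose the ordering and $\pi$ independently and uniformly, and let $Y$ be the number of odd blocks. We have shown that $|\per(A)|/n!\le\mathbb P(Y=0)$. The mean of $Y$ is $\mu=h\delta$. Two given blocks form a uniformly random pair of submatrices with disjoint rows and disjoint columns. Hence both are odd with probability at most
$$\delta^2\binom n2^2\binom{n-2}2^{-2}=\delta^2(1+O(1/n)).$$
Thus $\operatorname{Var}(Y)\le\mu+O(\mu^2/n)$. If $\mu>0$, Chebyshev's inequality yields $1/10\le1/\mu+O(1/n)$. In any case $\mu\le11$ for large $n$.

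By averaging, some position lies in at most $\delta(n-1)^2\le22n$ odd submatrices. Negate rows and columns so that the row and the column of this position consist of $1$'s. This does not change which submatrices are odd. The $-1$'s now correspond bijectively to the odd submatrices through that position, so there are at most $22n$ of them. Finally, take a matrix equivalent to $A$ with the fewest $-1$'s. None of its lines has more than $n/2$ of them, since otherwise we could negate that line.
\end{proof}

\subsection{Two estimates}
By a theorem of Heilmann and Lieb \cite{HL} and Nijenhuis \cite{Nij}, the rook polynomial of any board has only real zeros. So we can write $R_B(t)=\prod_a(1+\theta_at)$ with all $\theta_a>0$, and then
\begin{equation}\label{power}
\sum_a\theta_a=N(B),\qquad\sum_a\theta_a^2=N(B)+2P(B).
\end{equation}
The proof of the next lemma adapts the induction used in \cite{HL}.

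\begin{lemma}\label{lem:roots}
If $n$ is sufficiently large and $B$ is sparse, then $\theta_a<3n/5$ for all $a$.
\end{lemma}

\begin{proof}
Call a line \emph{heavy} if it has more than $\sqrt n$ cells in $B$, and \emph{light} otherwise. There are at most $44\sqrt n$ heavy lines. Fix $0\le t\le5/(3n)$. For an induced subgraph $G$ of $B$, write $\phi(G)=\sum_kr_k(G)(-t)^k$, where $r_k(G)$ counts matchings with $k$ edges. We claim that $\phi(G)>0$ and that, for each vertex $v$ of $G$,
$$\frac{\phi(G-v)}{\phi(G)}\le\begin{cases}20&\text{if $v$ is heavy},\\11/10&\text{if $v$ is light}.\end{cases}$$
We use induction on the number of vertices, the empty graph being trivial. We have
$$\frac{\phi(G)}{\phi(G-v)}=1-t\sum_{u\sim v}\frac{\phi(G-v-u)}{\phi(G-v)}.$$
If $v$ is heavy, the right-hand side is at least
$$1-\frac5{3n}\left(\frac{11}{10}\cdot\frac n2+20\cdot44\sqrt n\right)\ge\frac1{20}.$$
If $v$ is light, it is at least $1-\frac5{3n}\cdot20\sqrt n\ge\frac{10}{11}$. This proves the claim. So $R_B$ has no zero in $[-5/(3n),0]$, as desired.
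\end{proof}

\begin{proposition}\label{prop:est}
Let $n$ be sufficiently large, let $B$ be sparse, and write $N=N(B)$ and $P=P(B)$. Then
\begin{equation}\label{upper}
\frac{|\per(J-2B)|}{n!}\le\exp\left(-\frac{2N}n-\frac{2P}{n^2}\right)+O\left(\frac1n\right).
\end{equation}
If in addition $P\le Ln$ for a constant $L$, then
\begin{equation}\label{fine}
\frac{\per(J-2B)}{n!}=\exp\left(-\frac{2N}n+\frac{2N(N-n)}{n^3}-\frac{4P}{n^2}+O_L(n^{-3/2})\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $(n)_k=n(n-1)\cdots(n-k+1)$. For $0\le k\le n$, we have
$$\frac{n^k}{(n)_k}=1+\frac1n\binom k2+O\left(\frac{k^4e^k}{n^2}\right).$$
For $k\le\sqrt n$ this follows by expanding the product, and for $k>\sqrt n$ it follows from $(n)_k\ge(n/e)^k$. Put $\tau=-2/n$. Since $r_k(B)|\tau|^k\le44^k/k!$, formula \eqref{rook} gives
\begin{equation}\label{expand}
\frac{\per(J-2B)}{n!}=R_B(\tau)+\frac{\tau^2R_B''(\tau)}{2n}+O(n^{-2}),
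\end{equation}
and also $\tau^2R_B''(\tau)=O(1)$.

Set $x_a=2\theta_a/n$, so that $R_B(\tau)=\prod_a(1-x_a)$. By Lemma~\ref{lem:roots}, we have $0<x_a<6/5$. In this range,
$$|1-x|\le\exp(-x-x^2/4).$$
This is clear for $x\le1$, and for $1\le x\le6/5$ it follows from $1/5<e^{-1.56}$. Together with \eqref{power} and \eqref{expand}, this proves \eqref{upper}.

Now assume that $P\le Ln$. Then $\sum_ax_a^2=O_L(1/n)$, and hence $\sum_ax_a^3=O_L(n^{-3/2})$. Therefore
$$\log R_B(\tau)=-\frac{2N}n-\frac{2(N+2P)}{n^2}+O_L(n^{-3/2})$$
and
$$\frac{\tau^2R_B''(\tau)}{R_B(\tau)}=\biggl(\sum_a\frac{x_a}{1-x_a}\biggr)^2-\sum_a\biggl(\frac{x_a}{1-x_a}\biggr)^2=\frac{4N^2}{n^2}+O_L\left(\frac1n\right).$$
Substituting these into \eqref{expand}, we obtain \eqref{fine}.
\end{proof}

Applying \eqref{fine} to $B_{(4)}$ proves \eqref{Dn}. More generally, for a partition $\lambda$ of $m$ with $2\le m\le\sqrt n$, we get
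\begin{equation}\label{Alambda}
\per(A_\lambda)=e^{-2}n!\,(1+O(m/n)).
\end{equation}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:rigid}}\label{sec:proofs}

\subsection{A congruence}
Reducing \eqref{rook} modulo $3$, we find that
\begin{equation}\label{mod3}
\per(J-2B)\equiv r_n(B)+r_{n-1}(B)+2r_{n-2}(B)\pmod3.
\end{equation}
In particular, if $3\nmid\per(J-2B)$, then $B$ has a matching with $n-2$ edges.

\begin{lemma}\label{lem:three}
If $\lambda=(4)$, or if every part of $\lambda$ is divisible by $3$, then $3\nmid\per(A_\lambda)$.
\end{lemma}

\begin{proof}
The m\'enage formula $r_i(Z_k)=\frac{2k}{2k-i}\binom{2k-i}i$ (see \cite{Rio}) gives
$$r_k(Z_k)=2,\quad r_{k-1}(Z_k)=k^2,\quad r_{k-2}(Z_k)=\frac{k^2(k^2-1)}{12}.$$
Let $\lambda$ be a partition of $m$ with $s$ parts, and put $b=n-m$. Then $r_{n-j}(B_\lambda)$ is the coefficient of $u^j$ in
$$(1+u)^b\prod_{i=1}^s\left(2+\lambda_i^2u+\frac{\lambda_i^2(\lambda_i^2-1)}{12}u^2+\cdots\right).$$
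By \eqref{mod3}, the permanent is congruent modulo $3$ to $2b^2+2b+1$ when $\lambda=(4)$, and to $2^s(b^2+1)$ when all parts are divisible by $3$. Neither expression is ever divisible by $3$.
\end{proof}

\subsection{Recovering a board from its permanent}
In the next lemma we compare rook numbers one at a time, as is customary for permanents of matrices close to $J$ (cf. \cite{MW}). Its last step is a version of the known fact that unions of cycles are determined by their matching polynomials (cf. \cite{BF}).

\begin{lemma}\label{lem:decode}
For each positive integer $K$, there is a constant $c_0\in(0,1)$ such that the following holds for all sufficiently large $n$. Let $2\le m\le c_0\sqrt n$, and let $\lambda$ be a partition of $m$ with all parts at least $2$. Suppose that an $n\times n$ board $B'$ satisfies
$$r_{n-2}(B')>0,\quad N(B')\le n+Km,\quad|\per(J-2B')|=\per(A_\lambda).$$
Then $B'\cong B_\lambda$.
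\end{lemma}

\begin{proof}
In this proof, implied constants may depend on $K$, but not on $c_0$. We choose $c_0$ so small that each of the three quantities $O(m^2/n)$ below is less than $1/2$.

Fix a matching of $B'$ with $n-2$ edges. There are at most $Km+2$ other cells, and each shares a line with at most two cells of the matching. So at least $n-\ell$ cells of $B'$ are alone in their row and column, where $\ell=(2K+3)m$. Hence
$$B_\lambda\cong X\oplus I_{n-\ell}\quad\text{and}\quad B'\cong X'\oplus I_{n-\ell},$$
where $X$ and $X'$ are $\ell\times\ell$ boards with $O(m)$ cells.

Since $R_{B'}(t)=(1+t)^{n-\ell}R_{X'}(t)$, formula \eqref{rook} becomes
\begin{equation}\label{core}
\per(J-2B')=\sum_{k=0}^\ell(-2)^kr_k(X')f_k,
\end{equation}
where
$$f_k:=(n-k)!\sum_{i=0}^{n-\ell}\frac{(-2)^i}{i!}\cdot\frac{(n-\ell)_i}{(n-k)_i}.$$
The same formula holds for $B_\lambda$ and $X$. As $\ell=o(n)$, dominated convergence gives $f_k=(e^{-2}+o(1))(n-k)!$ uniformly for $0\le k\le\ell$. Moreover, $r_k(X')\le N(X')^k/k!$, so the term $k=0$ dominates in \eqref{core}. Thus $\per(J-2B')$ is positive, and it equals $\per(A_\lambda)$.

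Put $\Delta_k=r_k(X')-r_k(X)$. Suppose that these integers are not all zero, and let $j\ge1$ be the least index with $\Delta_j\ne0$. Then $j\le\ell$. Subtracting the two instances of \eqref{core}, we get
\begin{equation}\label{key}
1\le|\Delta_j|\le2\sum_{i\ge1}|\Delta_{j+i}|\left(\frac4n\right)^i.
\end{equation}
We show that this is impossible by considering three cases.

\smallskip
\emph{Case 1: $j=1$.} Since $|\Delta_k|\le O(m)^k/k!$, the right-hand side of \eqref{key} is $O(m^2/n)$. This is a contradiction. Hence $X$ and $X'$ have the same number $M$ of cells, and $N(B')=n+m$.

\smallskip
\emph{Case 2: $j=2$.} Here $\Delta_2=2m-P(X')$. A set of $k$ cells is not counted by $r_k$ only if it contains two cells in one line. So, for $k\ge2$,
$$0\le\binom Mk-r_k(X')\le P(X')\frac{M^{k-2}}{(k-2)!},$$
and likewise for $X$. It follows that $|\Delta_k|\le(2m+|\Delta_2|)M^{k-2}/(k-2)!$. Now \eqref{key} gives
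$$|\Delta_2|\le O(m^2/n)+O(m/n)|\Delta_2|,$$
which is again a contradiction for large $n$. Hence $P(B')=2m$.

\smallskip
Before the last case, we note what Cases 1 and 2 imply. If $d_v$ is the number of cells of $B'$ in the line $v$, then
$$\sum_v\frac{(d_v-1)(d_v-2)}2=P(B')-2N(B')+2n=0.$$
Each summand is nonnegative, so every $d_v$ is $1$ or $2$. Thus both $X$ and $X'$ are disjoint unions of paths and cycles. Each has at most $\ell$ components, of which exactly $2\ell-M$ are paths.

Write $t=-q/(1+q)^2$. The rook polynomials of the path and of the cycle on $v$ vertices are, respectively,
\begin{equation}\label{cheb}
p_v=\frac{1-q^{v+1}}{(1-q)(1+q)^v}\quad\text{and}\quad p_v+tp_{v-2}=\frac{1+q^v}{(1+q)^v}.
\end{equation}
This follows from $p_0=p_1=1$ and $p_v=p_{v-1}+tp_{v-2}$. In the quotient $R_{X'}/R_X$, the denominators in \eqref{cheb} cancel. Using $1+q^v=(1-q^{2v})/(1-q^v)$, we obtain
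\begin{equation}\label{quot}
\frac{R_{X'}(t)}{R_X(t)}=\prod_{d\ge1}(1-q^d)^{e_d},\quad\text{where }e_d\in\mathbb Z\text{ and }\sum_d|e_d|\le4\ell.
\end{equation}

\smallskip
\emph{Case 3: $j\ge3$.} We take the branch $q=-t+2t^2-5t^3+\cdots$, whose coefficients are signed Catalan numbers. The quotient in \eqref{quot} is $1+O(t^j)$ at $t=0$, so $e_d=0$ for $d<j$. On the circle $|t|=1/(10\ell)$, we have $|q|\le|t|(1+3|t|)$. Since $j\le\ell$, this gives $|q|^j\le2|t|^j$. Therefore
$$\left|\log\frac{R_{X'}(t)}{R_X(t)}\right|\le8\ell|q|^j\le16\ell|t|^j<1.$$
Also $|R_X(t)|\le e^{M|t|}\le e^{1/5}$, because $M\le2\ell$. It follows that
$$|R_{X'}(t)-R_X(t)|\le40\ell|t|^j$$
on this circle. By Cauchy's estimate, $|\Delta_{j+i}|\le40\ell(10\ell)^i$. So the right-hand side of \eqref{key} is $O(m^2/n)$, a contradiction.

\smallskip
We conclude that $R_{X'}=R_X$. In particular, $X'$ has a perfect matching, so each of its paths has an even number of vertices. By \eqref{cheb}, the polynomial
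$$\prod_{\text{paths}}(1-q^{v+1})\prod_{\text{cycles}}(1+q^v)$$
is the same for $X$ and $X'$, where $v$ denotes the number of vertices of a component. The zeros of the first product are roots of unity of odd order, while those of the second have even order. So the second products agree. Comparing their lowest nonconstant terms and cancelling, we see inductively that $X$ and $X'$ have the same cycle lengths. The other $2(n-m)$ vertices of $B'$ are covered by $2n-N(B')=n-m$ paths, each with at least two vertices. These paths are single cells, and hence $B'\cong B_\lambda$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[{\bf Proof of Theorem \ref{thm:rigid}}]
We may assume that $m\le\sqrt n$. Since $e^{-2}>1/10$, \eqref{Alambda} and Lemma~\ref{lem:stab} show that $A$ is equivalent to $J-2B'$ for a sparse board $B'$. By \eqref{upper} and \eqref{Alambda},
$$\exp(-2N(B')/n)\ge e^{-2}-O(m/n).$$
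Hence $N(B')\le n+Km$ for an absolute positive integer $K$. As $3\nmid\per(J-2B')$, the congruence \eqref{mod3} gives $r_{n-2}(B')>0$. Take $c_0$ from Lemma~\ref{lem:decode} for this $K$. Then $B'\cong B_\lambda$, as desired.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
The formula \eqref{Dn} was proved in Section~\ref{sec:large}. By Lemma~\ref{lem:three} and Theorem~\ref{thm:rigid}, every sign matrix with permanent $D_n$ is equivalent to $A_{(4)}$. No such matrix is triangular, by Lemma~\ref{lem:obst}. Thus $D_n\notin\cT_n$.

Now let $A$ be a sign matrix with $|\per(A)|>D_n$. By Lemma~\ref{lem:stab}, it is equivalent to $J-2B$ for a sparse board $B$. Write $N=N(B)$ and $P=P(B)$, and suppose that $N\ge n+5$. From \eqref{upper} and \eqref{Dn}, we deduce that
$$\frac{2(N-n)}n+\frac{2P}{n^2}=O\left(\frac1n\right).$$
So $N=n+O(1)$ and $P=O(n)$, and \eqref{fine} applies. It yields
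$$|\per(A)|\le\frac{n!}{e^2}\left(1-\frac{10}n+O(n^{-3/2})\right)<D_n,$$
a contradiction. Hence $N\le n+4$.

Since $|\per(A)|\ne D_n$, we have $B\not\cong B_{(4)}$. By Lemma~\ref{lem:few}, the matrix $A$ is equivalent to a triangular matrix. Negating the first row preserves triangularity, so $\cT_n=-\cT_n$. Therefore $\per(A)\in\cT_n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:many}}]
Let $s=\lfloor c_0\sqrt n/3\rfloor$, with $c_0$ as in the proof of Theorem~\ref{thm:rigid}. Consider the partitions $\lambda$ of $3s$ that have at least three parts, all divisible by $3$. By Lemma~\ref{lem:three}, Theorem~\ref{thm:rigid} and Lemma~\ref{lem:obst}, none of the numbers $\per(A_\lambda)$ lies in $\cT_n$. These numbers are pairwise distinct, by Lemma~\ref{lem:decode} applied with $B'=B_\mu$ for a second such partition $\mu$.

There are at least $p(s)-s$ such partitions, where $p$ is the partition function. Since $\log p(s)\sim\pi\sqrt{2s/3}$ by \cite{HR}, the theorem follows.
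\end{proof}

\section{Concluding remarks}

We have shown that triangular sign matrices produce every permanent above $D_n\sim e^{-2}n!$ but not $D_n$ itself, which answers Problem~\ref{prob} in the negative. Our proofs need $n$ to be large, and we have not computed a threshold. What is the least $n$ with $\cT_n\ne\cR_n$?

The values found in Theorem~\ref{thm:many} all lie within a factor $1+O(n^{-1/2})$ of $e^{-2}n!$. The restriction $m\le c_0\sqrt n$ in Lemma~\ref{lem:decode} is a real limit of our method. For larger $m$, the effect of one more cell can be matched by that of a line with about $\sqrt n$ cells, so the size of the permanent no longer determines the number of cells. It would be interesting to know whether $|\cT_n|/|\cR_n|$ tends to $1$.

Finally, each $B_\lambda$ can be arranged so that all its cells lie on or above the first subdiagonal. Our examples therefore say nothing about sign matrices with $a_{i,j}=1$ whenever $i>j+1$. Does this slightly larger family produce all of $\cR_n$?

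\begin{thebibliography}{99}

\bibitem{BF} R. A. Beezer and E. J. Farrell, The matching polynomial of a regular graph, Discrete Math. 137 (1995), 7--18.

\bibitem{BG} M. V. Budrevich and A. E. Guterman, Kr\"auter conjecture on permanents is true, J. Combin. Theory Ser. A 162 (2019), 306--343.

\bibitem{FLS} S. Fu, Z. Lin and Z.-W. Sun, Permanent identities, combinatorial sequences, and permutation statistics, arXiv:2109.11506.

\bibitem{HR} G. H. Hardy and S. Ramanujan, Asymptotic formulae in combinatory analysis, Proc. London Math. Soc. (2) 17 (1918), 75--115.

\bibitem{HL} O. J. Heilmann and E. H. Lieb, Theory of monomer-dimer systems, Comm. Math. Phys. 25 (1972), 190--232.

\bibitem{HKS} Z. Hunter, M. Kwan and L. Sauermann, Exponential anticoncentration of the permanent, arXiv:2509.22577.

\bibitem{IR} D. Ingram and A. Razborov, On the range of the permanent of $(\pm1)$-matrices, Linear Algebra Appl. 743 (2026), 271--285; arXiv:2507.09433.

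\bibitem{Kr} A. R. Kr\"auter, Permanents of $(1,-1)$-matrices, Proc. Topology and Geometry Research Center 4 (1993), 151--204.

\bibitem{KS} A. R. Kr\"auter and N. Seifter, On some questions concerning permanents of $(1,-1)$-matrices, Israel J. Math. 45 (1983), 53--62.

\bibitem{MW} B. D. McKay and I. M. Wanless, Maximising the permanent of $(0,1)$-matrices and the number of extensions of Latin rectangles, Electron. J. Combin. 5 (1998), R11.

\bibitem{Nij} A. Nijenhuis, On permanents and the zeros of rook polynomials, J. Combin. Theory Ser. A 21 (1976), 240--244.

\bibitem{Rio} J. Riordan, An Introduction to Combinatorial Analysis, Wiley, New York, 1958.

\bibitem{Wang} E. T. H. Wang, On permanents of $(1,-1)$-matrices, Israel J. Math. 18 (1974), 353--361.

\bibitem{Wan} I. M. Wanless, Permanents of matrices of signed ones, Linear Multilinear Algebra 53 (2005), 427--433.

\end{thebibliography}

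\end{document}
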